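\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\rmd{\mathrm{d}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\pw{\mathsf{e}}
\def\eps{\varepsilon}
\def\Ab{\bar{A}}

\title{Non-Gaussian large scale fluctuations in the homogenization of elliptic equations with long memory coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an elliptic equation in divergence form on $\R^d$. Its coefficient is a smooth function of a Gaussian field whose covariance decays like $|x|^{-\beta}$, with $\beta<d$. The homogenization error is governed by the order $m$ of the first non-zero derivative of the homogenized matrix under constant shifts of the field. If $m\beta<\min(d,4)$, the error is of order $\eps^{m\beta/2}$ and its limit is a generalized Hermite field of order $m$, which is not Gaussian when $m\geq2$. This extends a one-dimensional phenomenon to higher dimensions. It covers the whole long memory range when $d\leq4$, for any ellipticity contrast.
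\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a real Gaussian field $X=\{X(x)\}_{x\in\R^d}$ which is stationary, centered and of variance one, with covariance
\[
\E[X(0)X(x)]=\int_{\R^d}\rme^{\rmi\xi\cdot x}f(\xi)\,\rmd\xi\;.
\]
We take $X$ to have \emph{long memory} with exponent $\beta\in(0,d)$, meaning that
\begin{equation}\label{e:sdf}
f(\xi)=|\xi|^{\beta-d}f^*(\xi)\;,
\end{equation}
with $f^*$ continuous and positive at the origin. Averages of a pointwise function of $X$ over regions of size $1/\eps$ are well understood \cite{DM,Taq}. If the function has Hermite rank $m$ and $m\beta<d$, they fluctuate on the scale $\eps^{m\beta/2}$, and their limit lies in the $m$-th Wiener chaos.

We leave this setting in two respects:
\begin{enumerate}
\item The function, denoted by $A$, takes its values in the positive definite matrices and serves as the coefficient of the equation
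\begin{equation}\label{e:pde}
-\nabla\cdot A(X(x/\eps))\nabla u_\eps=\nabla\cdot F\quad\text{in }\R^d\;.
\end{equation}
\item We observe the solution $u_\eps$. It depends on $X$ in a non-linear and non-local way, and no formula for it is available when $d\geq2$.
\end{enumerate}
As $\eps\to0$, $\nabla u_\eps$ converges weakly to $\nabla\bar u$, where $\bar u$ solves the same equation with a constant matrix $\Ab$ (see \cite{JKO}). We want to find the size and the limit law of the error
\begin{equation}\label{e:J}
J_\eps(F,G)=\int_{\R^d}G\cdot(\nabla u_\eps-\nabla\bar u)\;.
\end{equation}

In dimension one, the equation can be integrated and the question reduces to averages of $1/A(X)$. Bal, Garnier, Motsch and Perrier \cite{BGMP} found a Gaussian limit when $1/A$ has Hermite rank one. Gu and Bal \cite{GB} found a Rosenblatt limit for rank two, and Lechiheb, Nourdin, Zheng and Haouala \cite{LNZH} treated all ranks.

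For $d\geq2$, the known limits are Gaussian. For short memory coefficients, see \cite{GM,AKM,DGO}. For long memory coefficients, error bounds that are optimal for general $A$ were proved in \cite{GNO,DGO2}. The closest work to ours is that of Duerinckx, Fischer and Gloria \cite{DFG}. They prove that the fluctuations, divided by $\eps^{\beta/2}$, converge to a fractional Gaussian field, and they examine when this limit degenerates. It does so, for instance, whenever $A$ is even. The one-dimensional results suggest that a smaller, non-Gaussian term should then take over. To our knowledge, neither the order nor the law of that term has been determined for $d\geq2$. Theorem~\ref{thm:main} determines both.

Our starting point is the method used by Clausel, Roueff, Taqqu and Tudor \cite{CRTT} for the wavelet coefficients of a subordinated process. They write each chaos as a multiple integral in the spectral domain. They keep finitely many chaoses as a long-range part, bound all the rest at once as a short-range part, and find that the lowest order survives as a generalized Hermite process. We apply this scheme to the solution operator of \eqref{e:pde}. The Hermite coefficients are then replaced by unknown functions of the frequencies. The main work is to show that these functions approach the derivatives of the homogenized matrix at low frequency, and do so fast enough for the lower chaoses to be negligible.

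Several other ingredients are borrowed. The operator $T$ of Section~\ref{sec:intrep} is the $T$-matrix of the theory of composites \cite{Mil}; Fourier expansions of this kind appear in \cite{CN,Bou}. Following it as a frequency cut-off moves is in the spirit of flow equations \cite{Pol,Duch}. The improvement of exponents by means of an error which is quadratic in the fluctuations comes from \cite{AKM,GO}. The combination of Meyers' estimate \cite{Mey} with a Poincar\'e inequality goes back to Naddaf and Spencer \cite{NS}. No result of quantitative homogenization is used in the proofs.

Section~\ref{sec:assump} lists the assumptions. Section~\ref{sec:intrep} gives representations of $X$ and of $J_\eps$, and Section~\ref{sec:chaos} expands the latter in Wiener chaos. The theorem is stated and discussed in Section~\ref{sec:result} and proved in Section~\ref{sec:proof}. Sections~\ref{sec:lemmas} and~\ref{sec:aux} contain the proofs of the lemmas.

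\section{Assumptions on the medium}\label{sec:assump}

Throughout, $d\geq1$ and $0<\beta<d$. We assume the following.
\begin{description}
\item{a.} \underline{Ellipticity}: $A$ is a $C^\infty$ map from $\R$ to the symmetric $d\times d$ matrices. All its derivatives are bounded, and $\lambda I\leq A\leq\Lambda I$ for some $0<\lambda\leq1\leq\Lambda$.
\item{b.} \underline{Smoothness of the spectrum}: $\sqrt f$ is $C^\infty$ away from the origin and, for every multi-index $\iota$,
\begin{equation}\label{e:symbol}
|\partial^\iota\sqrt f(\xi)|\leq C_\iota\,|\xi|^{(\beta-d)/2-|\iota|}(1+|\xi|)^{-d}\;.
\end{equation}
\item{c.} \underline{Behavior at the origin}: $f^*(\xi)\to f^*(0)>0$ as $\xi\to0$.
\end{description}
An example is $f^*(\xi)=c\,\rme^{-|\xi|^2}$. The field $X$ is ergodic and has a continuous version.

Let $t\in\R$ and $v\in\R^d$. There is a unique stationary, square integrable, curl-free field $U$ with mean $v$ such that $A(X+t)U$ is divergence-free \cite{JKO}. The homogenized matrix of the shifted medium $A(X+t)$ is defined by
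\begin{equation}\label{e:Abar}
\Ab(t)v=\E[A(X+t)U]\;.
\end{equation}
It is symmetric and positive definite, and $\Ab=\Ab(0)$. The data $F,G$ are real Schwartz vector fields. We denote by $\nabla u_\eps,\nabla\bar u,\nabla\bar v\in L^2(\R^d)$ the Lax--Milgram solutions of \eqref{e:pde} and of
\[
-\nabla\cdot\Ab\nabla\bar u=\nabla\cdot F\;,\qquad-\nabla\cdot\Ab\nabla\bar v=\nabla\cdot G\;.
\]

\noindent{\bf Remarks}
\begin{enumerate}
\item Our convention is $\widehat g(\xi)=\int g(x)\rme^{-\rmi\xi\cdot x}\rmd x$. The Fourier transforms of $\nabla\bar u$ and $\nabla\bar v$ are bounded, rapidly decreasing and smooth away from the origin. In particular, both fields belong to $L^2\cap L^\infty$.
\item The change of variables $x=\Ab^{1/2}y$ replaces $A$ by $\Ab^{-1/2}A\Ab^{-1/2}$, transforms $\Ab(t)$ in the same way, and preserves Assumptions~a and~b. Assumption~c is needed only to pass from (ii) to (iii) in Theorem~\ref{thm:main}. Apart from that step and from Lemma~\ref{lem:ranks}, \emph{we therefore assume in the proofs that $\Ab=I$}.
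\end{enumerate}

\section{Integral representations}\label{sec:intrep}

Let $\widehat W$ be a complex Gaussian spectral measure on $\R^d$ with Lebesgue control measure, and let $\widehat I_n$ be the associated multiple Wiener--It\^o integrals \cite{Maj}. For symmetric $g$, $\E|\widehat I_n(g)|^2=n!\|g\|_{L^2}^2$. We write $\Sigma\eta=\eta_1+\dots+\eta_n$. We may take $X(x)=\int\rme^{\rmi\eta\cdot x}\sqrt f(\eta)\,\rmd\widehat W(\eta)$, and the Hermite polynomials $H_n$ then satisfy
\begin{equation}\label{e:herm}
H_n(X(x))=\widehat I_n\Big(\rme^{\rmi\Sigma\eta\cdot x}\prod_{i=1}^n\sqrt f(\eta_i)\Big)\;.
\end{equation}

We turn to $J_\eps$. Put $\langle g,u\rangle=\int g\cdot u$, without complex conjugation, and $b=A(X)-I$. Fix an even function $\chi\in C_c^\infty(\R^d;[0,1])$ which equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. For $R\geq1$, consider the Fourier multipliers
\[
\Pi_\infty=\frac{\xi\otimes\xi}{|\xi|^2}\;,\qquad\Pi_R=(1-\chi(R\xi))\,\Pi_\infty\;,\qquad P_R=\chi(R\xi/2)\;,
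\]
and the random operators
\[
S_R=(1+\Pi_Rb)^{-1}\;,\qquad T_R=bS_R\;,\qquad1\leq R\leq\infty\;.
\]
They act on the weighted spaces with norms
\[
\|u\|_{q,N,\rho}=\|\omega_\rho^Nu\|_{L^q(\R^d)}\;,\qquad\omega_\rho(x)=1+|x|/\rho\;.
\]

\begin{lemma}\label{lem:bounds}
There is $q_0>2$ with the following property. For $q\in[2,q_0]$, $N\in\R$ and $1\leq R\leq\rho<\infty$, the operators $\Pi_R,P_R,S_R,T_R$ are well defined and bounded for $\|\cdot\|_{q,N,\rho}$. The bound does not depend on $R$, on $\rho$ or on the realization of $X$. Moreover, $S_\infty$ and $T_\infty$ are bounded on $L^2$ uniformly in $X$.
\end{lemma}

This lemma is proved in Section~\ref{sec:aux}. The operator $T_R$ is symmetric for $\langle\cdot,\cdot\rangle$, and the transpose of $S_R$ is $S_R^t=1-T_R\Pi_R$.

When $\eps=1$, Equation~\eqref{e:pde} reads $(1+\Pi_\infty b)\nabla u_1=\nabla\bar u$. Hence $\nabla u_1-\nabla\bar u=-\Pi_\infty T_\infty\nabla\bar u$. Since $\nabla\bar v=-\Pi_\infty G$, a dilation gives, for every $\eps$,
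\begin{equation}\label{e:JT}
J_\eps(F,G)=\langle w_2,T_\infty w_1\rangle\;,\qquad w_1(x)=\nabla\bar u(\eps x)\;,\quad w_2(x)=\eps^d\,\nabla\bar v(\eps x)\;.
\end{equation}

Let $R\leq L\leq\infty$ and $K=\Pi_L-\Pi_R$. The resolvent identity gives $T_R-T_L=T_RKT_L=T_LKT_R$. Insert the second expression in the first and note that $K=P_RK=KP_R$. We obtain
\begin{equation}\label{e:flow}
T_L-T_R=-T_RP_R\,B\,P_RT_R\;,\qquad B=(1-KT_L)K\;.
\end{equation}
Thus moving the cut-off produces an error which is quadratic in the low frequency part of $T_R$.

Finally, let $D^kT_R[h_1,\dots,h_k]$ be the $k$-th derivative of $T_R$, as a function of $X$, in the bounded directions $h_1,\dots,h_k$. We extend it by multilinearity to complex directions. We have
\begin{equation}\label{e:DT}
DS_R[h]=-S_R\Pi_R\,hA'(X)\,S_R\;,\qquad DT_R[h]=S_R^t\,hA'(X)\,S_R\;.
\end{equation}
By induction, $D^kT_R[h_1,\dots,h_k]$ is a symmetric operator. It is a finite sum of products of $S_R$, $S_R^t$, $\Pi_R$, derivatives of $A$ at $X$, and the functions $h_i$, each of which occurs exactly once. Lemma~\ref{lem:bounds} therefore gives, for $R\leq\rho<\infty$, the deterministic bound
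\begin{equation}\label{e:Dk}
\|D^kT_R[h_1,\dots,h_k]u\|_{2,N-N_1-\dots-N_k,\rho}\leq C\,\|u\|_{2,N,\rho}\prod_{i=1}^k\|\omega_\rho^{-N_i}h_i\|_{L^\infty}\;.
\end{equation}

\section{Wiener chaos}\label{sec:chaos}

Let $\pw_\xi(x)=\rme^{\rmi\xi\cdot x}$. For $k\geq0$, $R<\infty$ and $z=(\xi,\eta_1,\dots,\eta_k)\in(\R^d)^{k+1}$, put $\Sigma z=\xi+\Sigma\eta$ and
\[
\tau_k(R,z)=\pw_{-\Sigma z}\;D^kT_R[\pw_{\eta_1},\dots,\pw_{\eta_k}](\pw_\xi I)\;,
\]
where the operator acts on each column. Translating $X$ translates $\tau_k$, so these matrix fields are jointly stationary. For a Schwartz function $\psi$, put $\psi_R=R^{-d}\psi(\cdot/R)$ and define
\[
Y_k(x)=Y_k(R,z,\psi;x)=\int\psi_R(y-x)\,\tau_k(R,z)(y)\,\rmd y\;,\qquad\kappa_k(R,z)=\E\,\tau_k(R,z)\;.
\]
Then $\E Y_k=\kappa_k\int\psi$. The functions $\kappa_k$ take over the role of the Hermite coefficients.

\begin{lemma}\label{lem:kappa}
\begin{enumerate}[(i)]
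\item For each multi-index $\iota$, $|\partial_z^\iota Y_k(0)|+|\partial_z^\iota\kappa_k|\leq CR^{|\iota|}$, uniformly in $z$ and $X$.
\item $\kappa_k(R,-z)=\kappa_k(R,z)$.
\item The map $t\mapsto\Ab(t)$ is $C^\infty$. As $R\to\infty$, $\kappa_k(R,0)\to c_k$, where $c_0=0$ and $c_k=\Ab^{(k)}(0)$ for $k\geq1$.
\end{enumerate}
\end{lemma}

This lemma is proved in Section~\ref{sec:lemmas}.

\begin{definition}
The \emph{effective rank} of the medium is $\inf\{k\geq1:\ \Ab^{(k)}(0)\neq0\}$.
\end{definition}

We now split $X$ at the frequency $1/R$. Let
\[
f''=f\sin^2\Big(\frac\pi2\chi(R\,\cdot)\Big)\;,\qquad f'=f\cos^2\Big(\frac\pi2\chi(R\,\cdot)\Big)\;.
\]
We realize $X$ as $X'+X''$, where $X'$ and $X''$ are independent Gaussian fields with spectral densities $f'$ and $f''$ (the primes are not derivatives). The function $f''$ vanishes for $|\xi|\geq2/R$, and $\int f''\leq CR^{-\beta}$. We write $\E''=\E[\,\cdot\mid X'']$, and $\widehat I''_n$ for the multiple integrals attached to $X''$. The long-range and the short-range dependent parts of $Y_k$ are
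\[
Y_k^{(LD)}=\E''Y_k\;,\qquad Y_k^{(SD)}=Y_k-\E''Y_k\;.
\]

A Cameron--Martin direction of $X$ has the form $h=\int\pw_\eta\sqrt f(\eta)g(\eta)\rmd\eta$ with $g\in L^2$, and $\|h\|_{L^\infty}\leq\|g\|_{L^2}$. Hence $Y_k(x)$ is smooth along these directions. Its $n$-th derivative has the spectral kernel $D^nY_k(x)[\pw_{\eta_1},\dots,\pw_{\eta_n}]\prod_i\sqrt f(\eta_i)$, where
\[
D^nY_k(x)[\pw_{\eta_1},\dots,\pw_{\eta_n}]=\int\psi_R(y-x)\,\rme^{\rmi\Sigma\eta\cdot y}\,\tau_{k+n}(R,(z,\eta))(y)\,\rmd y\;.
\]
This quantity is bounded by \eqref{e:Dk}. So $Y_k(x)$ belongs to all the Gaussian Sobolev spaces \cite[Chapter~5]{Bog}. The same holds with respect to $X'$ and to $X''$.

We use the following standard facts about such a variable $\Phi$, entry by entry (see \cite{Bog,NP}).
\begin{itemize}
\item Its $n$-th chaos is $\widehat I_n(\E D^n\Phi)/n!$.
\item The sum of its chaoses of order at least $N$ has second moment at most $\E\|D^N\Phi\|^2/N!$. For $N=1$ this is the Poincar\'e inequality.
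\item If $\|D\Phi\|\leq c$ almost surely, then $\|\Phi-\E\Phi\|_p\leq C_p\,c$. Here and below, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.
\item All the $L^p(\Omega)$ norms are equivalent on a fixed chaos.
\end{itemize}
The first fact gives $Y_k^{(LD)}=\sum_{n\geq0}Y_k^{(n)}$, with
\begin{equation}\label{e:chaos}
Y_k^{(n)}(x)=\frac1{n!}\,\widehat I''_n\Big(\rme^{\rmi\Sigma\eta\cdot x}\,\widehat\psi(-R\Sigma\eta)\,\kappa_{k+n}(R,(z,\eta))\prod_{i=1}^n\sqrt{f''}(\eta_i)\Big)\;.
\end{equation}
The isometry and the second fact then give
\begin{equation}\label{e:chaosbound}
\|Y_k^{(n)}(x)\|_2\leq CR^{-n\beta/2}\sup_{|\eta_i|\leq2/R}|\kappa_{k+n}(R,(z,\eta))|\;,\qquad
\Big\|\sum_{n\geq N}Y_k^{(n)}(x)\Big\|_2\leq C_NR^{-N\beta/2}\;.
\end{equation}

\section{The result and its interpretations}\label{sec:result}

We fix an integer $m\geq1$ such that
\begin{equation}\label{e:rank}
\Ab^{(k)}(0)=0\quad\text{for }1\leq k<m\;.
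\end{equation}
The case of interest is the one in which $m$ is the effective rank. Set
\[
\theta=\tfrac12\min(m\beta,d,4)\;,\qquad\varphi_{F,G}=\frac1{m!}\,\nabla\bar v\cdot\Ab^{(m)}(0)\nabla\bar u\ \in L^1\cap L^2\;.
\]

\begin{theorem}\label{thm:main}
Suppose that Assumptions a, b, c and Condition~\eqref{e:rank} hold, and let $0<\eps\leq1$.
\begin{enumerate}[(i)]
\item For every $\delta>0$, $\ \E|J_\eps(F,G)|\leq C\eps^{\theta-\delta}$.
\item If $m\beta<\min(d,4)$, there is $\sigma>0$ such that
\[
\E\Big|J_\eps(F,G)-\int_{\R^d}\varphi_{F,G}(x)\,H_m(X(x/\eps))\,\rmd x\Big|\leq C\eps^{m\beta/2+\sigma}\;.
\]
\item If $m\beta<\min(d,4)$, then, as $\eps\to0$,
\[
\big\{\eps^{-m\beta/2}J_\eps(F,G)\big\}_{F,G}\ \overset{\text{\tiny fidi}}{\longrightarrow}\ f^*(0)^{m/2}\,\big\{Z_{m,\beta}(\varphi_{F,G})\big\}_{F,G}\;,
\]
where the convergence is that of finite-dimensional distributions and
\begin{equation}\label{e:Z}
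Z_{m,\beta}(\varphi)=\widehat I_m\Big(\overline{\widehat\varphi(\Sigma\zeta)}\,\prod_{i=1}^m|\zeta_i|^{(\beta-d)/2}\Big)\;.
\end{equation}
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{sec:proof}.

\medskip\noindent{\bf Interpretation of the limit.}

The family $Z_{m,\beta}$ is the generalized Hermite field of order $m$ \cite{Dob,Maj}. For $d=1$ it is the generalized process denoted by $Z^{(0)}$ in \cite{CRTT}, with memory parameter $(1-\beta)/2$. By Lemma~\ref{lem:conv}, it is well defined on $L^1\cap L^2$ when $m\beta<d$, and
\[
\E Z_{m,\beta}(\varphi)^2=C_{m,\beta,d}\int|\widehat\varphi(\zeta)|^2\,|\zeta|^{m\beta-d}\,\rmd\zeta\;,\qquad C_{m,\beta,d}>0\;.
\]
Suppose that $m$ is the effective rank. Every $\bar u\in C_c^\infty$ arises from some $F$, namely $F=-\Ab\nabla\bar u$, so we can choose $F=G$ with $\varphi_{F,G}\neq0$. The limit is then a non-zero element of the $m$-th chaos. In particular, the order $\eps^{m\beta/2}$ is exact, and the limit is not Gaussian if $m\geq2$ \cite{NP}.

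\medskip\noindent{\bf Self-similarity.}

For $s>0$, $Z_{m,\beta}(\varphi(\cdot/s))$ has the law of $s^{d-m\beta/2}Z_{m,\beta}(\varphi)$. The limit depends on the medium only through $\beta$, $f^*(0)$, $\Ab$ and $\Ab^{(m)}(0)$.

\medskip\noindent{\bf The effective rank.}

If $d=1$, then $1/\Ab(t)=\E[1/A(X(0)+t)]$. The effective rank is then the Hermite rank of $1/A-\E[1/A(X(0))]$, in agreement with \cite{BGMP,GB,LNZH}. The case $m=1$ is the Gaussian regime of \cite{DFG}.

If $A$ is even, then so is $t\mapsto\Ab(t)$, because $-X$ has the law of $X$. Condition~\eqref{e:rank} then holds with $m=2$, in any dimension and for any contrast $\Lambda/\lambda$, and the limit is a Rosenblatt field with coefficient $\Ab''(0)/2$. Higher ranks occur as well.

\begin{lemma}\label{lem:ranks}
Suppose that $f$ is radial. For every $m\geq1$ there is a scalar coefficient $A$ which satisfies Assumption~a and has effective rank $m$.
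\end{lemma}

This lemma is proved in Section~\ref{sec:lemmas}.

\medskip\noindent{\bf Interpretation of the result.}

Part (ii) is a reduction principle in the sense of Taqqu \cite{Taq75}. To leading order, the medium acts on large scale averages as would the first order perturbation
\[
\Ab+\frac{\Ab^{(m)}(0)}{m!}\,H_m(X(x/\eps))
\]
of the homogenized matrix.

The condition $m\beta<d$ is needed for $Z_{m,\beta}$ to exist, so the range in (ii) and (iii) is the full one when $d\leq4$. When $d\geq5$, we do not obtain a limit law for $4\leq m\beta<d$. The number $4$ comes from the second order Taylor term of $\kappa_0$. This term suggests a deterministic contribution of order $\eps^2$ to $J_\eps$, but we do not prove that it is present. For $m\beta\geq d$ we prove only the bound (i).

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

{\bf Notation.} Let $\mathcal S_0$ be the set of Schwartz functions whose Fourier transform has compact support. The letter $M\geq1$ stands for an arbitrary constant. For random variables $U$ and deterministic $\Theta>0$, both depending on $R\geq1$, we write $U\prec\Theta$ if
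\[
\|U\|_p\leq CR^\delta\,\Theta\quad\text{for all }p<\infty\text{ and }\delta>0\;.
\]
The constant may depend on $p,\delta,k,M,\psi$, but not on $R,L,z,x$ or on the function $g$ in Proposition~\ref{prop:SD}. By H\"older's inequality, such bounds can be multiplied.

Let $\alpha_k$ be the largest number in $[0,d]$ such that, for all $M$ and all $\psi\in\mathcal S_0$,
\[
Y_k(R,z,\psi;x)\prec R^{-\alpha_k}\quad\text{for }|z|\leq M/R\;.
\]
It exists by Lemma~\ref{lem:kappa}(i) and stationarity. We also set
\[
\gamma_k=\min_{i+j\leq k}(\alpha_i+\alpha_j)\;,\qquad
\mu_k=\begin{cases}\min(\gamma_k,2)&\text{if }k<m,\\0&\text{if }k\geq m,\end{cases}\qquad
\nu_k=\min_{n\geq0}\Big(\mu_{k+n}+\frac{n\beta}2\Big)\;.
\]
Let $|z|\leq M/R$, and let $\psi\in\mathcal S_0$ be even with $\widehat\psi=1$ on a large enough ball. Comparing supports in the frequency domain, we get
\begin{equation}\label{e:Ptau}
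P_R\big(\pw_{\Sigma z}\,\tau_k(R,z)\big)=P_R\big(\pw_{\Sigma z}\,Y_k(R,z,\psi;\cdot)\big)\;.
\end{equation}
The kernel of $P_R$ has bounded $L^1$ norm, so
\begin{equation}\label{e:V}
\big(P_R\,D^kT_R[\pw_{\eta_1},\dots,\pw_{\eta_k}](\pw_\xi I)\big)(x)\prec R^{-\alpha_k}\;.
\end{equation}
Finally, $\phi\in\mathcal S_0$ is defined by $\widehat\phi=\chi(\cdot/2)$, so that $Y_k(R,z,\phi;\cdot)=P_R\tau_k(R,z)$.

\medskip
The theorem rests on four propositions, which are proved in Sections~\ref{sec:p1}--\ref{sec:p4}. The first one compares two cut-offs. The next two bound the long-range and the short-range parts. All three are expressed in terms of the unknown exponents $\alpha_k$, which the fourth one estimates. In each statement, $\psi\in\mathcal S_0$.

\begin{proposition}\label{prop:cut}
For $1\leq R\leq L<\infty$ and $|z|\leq M/L$,
\[
\int\psi_L\,\big(\tau_k(L,z)-\tau_k(R,z)\big)\prec R^{-\gamma_k}\;.
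\]
\end{proposition}

\begin{proposition}\label{prop:LD}
Let $|z|\leq M/R$. If $\gamma_k>0$, then $\kappa_k(R,z)-c_k\prec R^{-\min(\gamma_k,2)}$. Moreover, $Y_k^{(LD)}(x)\prec R^{-\nu_k}$ for every $k$.
\end{proposition}

\begin{proposition}\label{prop:SD}
For $|z|\leq M/R$ and any deterministic $g\in L^1\cap L^2$,
\[
\int g\,Y_k^{(SD)}\prec\|g\|_{L^2}\,R^{d/2-\alpha_k}\;.
\]
\end{proposition}

\begin{proposition}\label{prop:exp}
We have $\alpha_k>0$ for $k<m$, and $\alpha_k\geq\theta-k\beta/2$ for all $k$.
\end{proposition}

We now deduce the theorem. Proposition~\ref{prop:exp} implies that $\gamma_m>0$ and that $\gamma_n>\theta-n\beta/2$ for $n<m$. Hence
\begin{equation}\label{e:gap}
\nu_0\geq\theta\;,\qquad\text{and}\qquad\mu_n+n\beta/2>\theta\quad\text{for }n<m\ \text{ if }\theta<2\;.
\end{equation}
Let $L=1/\eps$ and $R=L^{1-s}$, where $s\in(0,1)$ will be small.

\emph{Truncation.} In \eqref{e:JT}, apply the multiplier $\chi(2R\xi)(1-\chi(L^N\xi))$ to $w_1$ and to $w_2$. By Remark~1 of Section~\ref{sec:assump}, the relative $L^2$ errors are $O(L^{-d})$ if $N$ is large. So $\langle w_2,T_\infty w_1\rangle$ changes by $O(L^{-d})$. In the microscopic variable, the integral in (ii) is $\frac1{m!}\int w_2\cdot c_mw_1\,H_m(X)$, and it changes by $O(L^{-d})$ in $L^1(\Omega)$. We may therefore suppose that $w_1,w_2$ are Schwartz functions with spectrum in $\{|\xi|\leq1/R\}$, and that
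\begin{equation}\label{e:w}
\|w_1\|_{L^2}\leq CL^{d/2}\;,\qquad\|w_2\|_{L^2}\leq CL^{-d/2}\;,\qquad\|\widehat w_1\|_{L^1}\leq C\;.
\end{equation}

\emph{Replacing $T_\infty$ by $T_R$.} By \eqref{e:flow} and Lemma~\ref{lem:bounds},
\[
|\langle w_2,(T_\infty-T_R)w_1\rangle|\leq C\,\|P_RT_Rw_2\|_{L^2}\,\|P_RT_Rw_1\|_{L^2}\;.
\]
We have $P_RT_Rw_i=(2\pi)^{-d}\int P_RT_R(\pw_\xi I)\,\widehat w_i(\xi)\rmd\xi$, and the fields $\pw_{-\xi}P_RT_R(\pw_\xi I)$ are jointly stationary. By \eqref{e:V}, Lemma~\ref{lem:planch} and \eqref{e:w},
\begin{equation}\label{e:err1}
\E|\langle w_2,(T_\infty-T_R)w_1\rangle|\prec R^{-2\theta}\;.
\end{equation}

\emph{The short-range part.} Let $Y_\xi=Y_0(R,\xi,\phi;\cdot)$. The spectrum of $\pw_\xi w_2$ lies in the ball of radius $2/R$, on which the multiplier $P_R$ equals one. Hence
\begin{equation}\label{e:bloch}
\langle w_2,T_Rw_1\rangle=(2\pi)^{-d}\int\big\langle\pw_\xi w_2,\,Y_\xi\,\widehat w_1(\xi)\big\rangle\,\rmd\xi\;.
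\end{equation}
By Proposition~\ref{prop:SD} and \eqref{e:w}, the contribution of $Y_\xi^{(SD)}$ to \eqref{e:bloch} is
\begin{equation}\label{e:err2}
\prec(R/L)^{d/2}R^{-\theta}\;.
\end{equation}

\emph{The long-range part.} By Proposition~\ref{prop:LD}, \eqref{e:gap} and Lemma~\ref{lem:planch}, the contribution of $Y_\xi^{(LD)}$ has $L^2(\Omega)$ norm $\prec R^{-\theta}$. Since $s$ can be taken arbitrarily small, this proves (i).

Suppose now that $m\beta<\min(d,4)$, so that $\theta=m\beta/2$. Consider the stationary field
\[
\Delta_\xi=Y_\xi^{(LD)}-\frac{c_m}{m!}\,P_R\,\E''H_m(X)\;.
\]
The subtracted term is \eqref{e:chaos} with $k=0$, $n=m$ and $c_m$ in place of $\kappa_m$. By \eqref{e:chaosbound} and Proposition~\ref{prop:LD}, the chaoses of $\Delta_\xi(x)$ have the following sizes in $L^2(\Omega)$:
\begin{itemize}
\item the chaos of order $n<m$ is $\prec R^{-\mu_n-n\beta/2}$;
\item the chaos of order $m$ is $\prec R^{-\min(\gamma_m,2)-\theta}$;
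\item the sum of the higher chaoses is $O(R^{-\theta-\beta/2})$.
\end{itemize}
By \eqref{e:gap}, there is $\sigma_1\in(0,\theta]$, independent of $s$, such that $\|\Delta_\xi(x)\|_2\prec R^{-\theta-\sigma_1}$. By Lemma~\ref{lem:planch}, the same bound holds for the contribution of $\Delta_\xi$ to \eqref{e:bloch}.

The remaining contribution is $\int\varphi\,\E''H_m(X)$, where $\varphi=w_2\cdot c_mw_1/m!$. Indeed, $P_R\varphi=\varphi$. By \eqref{e:herm}, Lemma~\ref{lem:conv} and \eqref{e:w},
\begin{align*}
\E\Big|\int\varphi\,\big(H_m(X)-\E''H_m(X)\big)\Big|^2
&=m!\int|\widehat\varphi(\Sigma\eta)|^2\Big(\prod_if(\eta_i)-\prod_if''(\eta_i)\Big)\rmd\eta\\
&\leq C\,\|\varphi\|_{L^2}^2\,\|f'\star f^{\star(m-1)}\|_{L^\infty}\leq CL^{-d}R^{d-2\theta}\;.
\end{align*}
Together with \eqref{e:err1} and \eqref{e:err2}, this shows that the expectation in (ii) is
\[
\prec R^{-\theta-\sigma_1}+(R/L)^{d/2}R^{-\theta}=L^{-(1-s)(\theta+\sigma_1)}+L^{-\theta-s(d/2-\theta)}\;.
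\]
Both exponents exceed $\theta$ if $s$ is small. This proves (ii).

\emph{The limit.} We return to the original coordinates and argue as in \cite{DM,CRTT}. Use \eqref{e:herm} and the change of variables $\eta=\eps\zeta$. Jointly in $\varphi\in L^1\cap L^2$, the variable $\eps^{-m\beta/2}\int\varphi(x)H_m(X(x/\eps))\rmd x$ has the law of
\[
\widehat I_m\Big(\overline{\widehat\varphi(\Sigma\zeta)}\,\prod_{i=1}^m|\zeta_i|^{(\beta-d)/2}f^*(\eps\zeta_i)^{1/2}\Big)\;.
\]
The function $f^*$ is bounded by \eqref{e:symbol}. By Assumption~c, Lemma~\ref{lem:conv} and dominated convergence, this integral converges in $L^2(\Omega)$ to $f^*(0)^{m/2}Z_{m,\beta}(\varphi)$. So (iii) follows from (ii). \qed

\subsection{Proof of Proposition~\ref{prop:cut}}\label{sec:p1}

We work entry by entry and omit the corresponding unit vectors. Let $g=\psi_L\pw_{-\Sigma z}$. Differentiate \eqref{e:flow} $k$ times. By Leibniz's rule and symmetry, the quantity to be bounded is a finite sum of terms $-\langle U,D^lB[\cdots]V\rangle$, where
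\[
U=P_R\,D^iT_R[\cdots]\,g\;,\qquad V=P_R\,D^jT_R[\cdots]\,\pw_\xi\;,\qquad i+j+l=k\;.
\]
The directions $\pw_{\eta_1},\dots,\pw_{\eta_k}$ are shared among the three brackets. By Lemma~\ref{lem:bounds} and \eqref{e:Dk} with $\rho=L$, each term is at most $C\|U\|_{2,d,L}\|V\|_{2,-d,L}$.

By \eqref{e:V}, $V(x)\prec R^{-\alpha_j}$. Minkowski's inequality then gives $\|V\|_{2,-d,L}\prec L^{d/2}R^{-\alpha_j}$.

The function $g$ is a superposition of plane waves with frequencies at most $C/L$, and $\|\widehat g\|_{L^1}\leq CL^{-d}$. Hence $U(x)\prec L^{-d}R^{-\alpha_i}$, again by \eqref{e:V}. We use this bound for $|x|\leq LR^\delta$. For $|x|>LR^\delta$ we use the deterministic bound $\|U\|_{2,N,L}\leq C_NL^{-d/2}$, which follows from \eqref{e:Dk}. For $p\geq2$ we obtain
\[
\big\|\,\|U\|_{2,d,L}\big\|_p\leq CL^{-d/2}\big(R^{(2d+1)\delta-\alpha_i}+R^{-(N-d)\delta}\big)\;.
\]
Since $\delta$ and then $N$ are arbitrary, $\|U\|_{2,d,L}\prec L^{-d/2}R^{-\alpha_i}$. Each term is therefore $\prec R^{-\alpha_i-\alpha_j}$. \qed

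\subsection{Proof of Proposition~\ref{prop:LD}}\label{sec:p2}

Let $\Gamma_r(z)=\kappa_k(2r,z)-\kappa_k(r,z)$. Take expectations in Proposition~\ref{prop:cut}, with $\int\psi=1$. For every $\delta>0$, we get $|\Gamma_r(z)|\leq Cr^{\delta-\gamma_k}$ on the ball $|z|\leq M/r$. If $\gamma_k>0$, Lemma~\ref{lem:kappa}(iii) gives
\[
\kappa_k(R,0)-c_k=-\sum_{j\geq0}\Gamma_{2^jR}(0)\prec R^{-\gamma_k}\;.
\]

By Lemma~\ref{lem:kappa}(i), the function $u=\Gamma_r(\cdot/r)$ is bounded in every $C^N$, uniformly in $r$. On the ball of radius $M$, we apply the interpolation inequality
\[
\|u\|_{C^2}\leq C\,\|u\|_{C^0}^{1-2/N}\|u\|_{C^N}^{2/N}
\]
with $N$ large. It shows that the second derivatives of $\Gamma_r$ are $O(r^{2+\delta-\gamma_k})$ on $|z|\leq M/r$, for every $\delta>0$. Since $\Gamma_r$ is even, its gradient vanishes at the origin. Thus
\[
|\Gamma_r(z)-\Gamma_r(0)|\leq C|z|^2r^{2+\delta-\gamma_k}\;.
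\]
For $r_0\in[1,2)$, Lemma~\ref{lem:kappa}(i) and (ii) give $|\kappa_k(r_0,z)-\kappa_k(r_0,0)|\leq C|z|^2$. Write $R=2^nr_0$ and sum over $r=r_0,2r_0,\dots,R/2$. For $|z|\leq M/R$, we get
\[
\kappa_k(R,z)-\kappa_k(R,0)\prec R^{-2}+R^{-\gamma_k}\;.
\]
This proves the first assertion.

Since $c_j=0$ for $j<m$, we now have $\kappa_j(R,z)\prec R^{-\mu_j}$ for all $j$; when $\mu_j=0$, this is Lemma~\ref{lem:kappa}(i). By \eqref{e:chaosbound} and the equivalence of norms on a chaos, $Y_k^{(n)}(x)\prec R^{-\nu_k}$ for each $n$.

The remainder $\sum_{n\geq N}Y_k^{(n)}(x)$ is the difference between a bounded variable and finitely many of its chaoses. It is therefore bounded in every $L^p(\Omega)$. Interpolating with \eqref{e:chaosbound}, we see that its $L^p(\Omega)$ norm is $O(R^{-N\beta/(2p)})$ for $p\geq2$. Given $p$, we choose $N\geq2p\nu_k/\beta$. \qed

\subsection{Proof of Proposition~\ref{prop:SD}}\label{sec:p3}

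Write $X'=\ell_R\star W'$, where $W'$ is a real white noise independent of $X''$ and $\ell_R$ is a constant multiple of the inverse Fourier transform of $\sqrt{f'}$. By \eqref{e:symbol}, $\sqrt f$ is integrable, so $|\ell_R|\leq C$. For $N>d$, integration by parts gives
\[
|x|^N|\ell_R(x)|\leq C\int_{|\xi|\geq1/R}|\xi|^{(\beta-d)/2-N}\rmd\xi\leq CR^N\;.
\]
Hence $|\ell_R(x-y)|\leq C\,\omega_R(x-y)^{-N}\leq C\,\omega_R(x)^N\omega_R(y)^{-N}$.

The derivative of $Y_k(0)$ with respect to $W'$ at the point $y$ is $DY_k(0)[\ell_R(\cdot-y)]$. By \eqref{e:Dk}, it is at most $C_N\omega_R(y)^{-N}$.

Let $Z=Y_k^{(SD)}$. Let $Z^\rho(x)$ be the conditional expectation of $Z(x)$ given $X''$ and the restriction of $W'$ to the ball of center $x$ and radius $\rho$. The Poincar\'e inequality for the noise outside that ball gives
\[
\E|Z(x)-Z^\rho(x)|^2\leq C\int_{|y|>\rho}\omega_R(y)^{-2N}\rmd y\leq CR^d(R/\rho)^{2N-d}\;.
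\]
The variables $Z$ and $Z^\rho$ are bounded and $N$ is arbitrary. So, for all $p,\delta,N$,
\begin{equation}\label{e:loc}
\|Z(x)-Z^\rho(x)\|_p\leq C(R/\rho)^N\quad\text{for }\rho\geq R^{1+\delta}\;.
\end{equation}

Next, let $\Psi$ be $Z^\rho$ or $Z^\rho-Z^{\rho/2}$. Given $X''$, this field is centered, and its restrictions to sets at mutual distance at least $2\rho$ are independent. Tile $\R^d$ by cubes $Q$ of side $2\rho$, and divide them into $2^d$ classes within which the cubes are at least $2\rho$ apart. In each class we apply the Marcinkiewicz--Zygmund inequality conditionally on $X''$, and then Minkowski's inequality. For $p\geq2$, this yields
\[
\Big\|\int g\Psi\Big\|_p\leq C\Big(\sum_Q\Big(\int_Q|g|\Big)^2\Big)^{1/2}\sup_x\|\Psi(x)\|_p\leq C\rho^{d/2}\,\|g\|_{L^2}\sup_x\|\Psi(x)\|_p\;.
\]

Take $\rho_j=2^jR^{1+\delta}$ and write $Z=Z^{\rho_0}+\sum_{j\geq1}(Z^{\rho_j}-Z^{\rho_{j-1}})$. We have $\|Z^{\rho_0}(x)\|_p\leq2\|Y_k(x)\|_p\leq CR^{\delta-\alpha_k}$. The other terms are bounded by \eqref{e:loc}. Therefore
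\[
\Big\|\int gZ\Big\|_p\leq C\,\|g\|_{L^2}\,R^{(1+\delta)d/2}\Big(R^{\delta-\alpha_k}+\sum_{j\geq1}2^{j(d/2-N)}R^{-N\delta}\Big)\;.
\]
Choosing $N$ large gives the result. \qed

\subsection{Proof of Proposition~\ref{prop:exp}}\label{sec:p4}

\emph{Step 1: $\alpha_0>0$.} We first bound the fluctuations of an entry $Y$ of $Y_0(R,\xi,\psi;0)$. Let $g=\psi_R\pw_{-\xi}$. By \eqref{e:DT},
\[
DY[h]=\int h\,\Phi\;,\qquad\Phi=(S_Rg)\cdot A'(X)(S_R\pw_\xi)\;.
\]
For $q\in(1,q_0/2]$, Lemma~\ref{lem:bounds} gives
\[
\|\Phi\|_{L^q}\leq C\,\|g\|_{2q,d,R}\,\|\pw_\xi\|_{2q,-d,R}\leq CR^{-\alpha_*}\;,\qquad\alpha_*=d(1-1/q)>0\;.
\]
We fix $q$ so close to $1$ that $q<2$ and $f\in L^{q/(2-q)}$. By the H\"older and Hausdorff--Young inequalities,
\[
\|DY\|^2=\int f\,|\widehat\Phi|^2\leq C\,\|f\|_{L^{q/(2-q)}}\|\Phi\|_{L^q}^2\;.
\]
Consequently,
\begin{equation}\label{e:meyers}
\|Y-\E Y\|_p\leq C_pR^{-\alpha_*}\;.
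\end{equation}

We now bound the mean. Let $|\xi|\leq M/r$, and let $g=\psi_{2r}\pw_{-\xi}$ with $\psi\in\mathcal S_0$ and $\int\psi=1$. By \eqref{e:flow} with $K=\Pi_{2r}-\Pi_r$,
\[
\kappa_0(2r,\xi)-\kappa_0(r,\xi)=-\E\big\langle T_rg,\,(1-KT_{2r})K\,P_r\big(\pw_\xi\tau_0(r,\xi)\big)\big\rangle\;.
\]
We have $\|T_rg\|_{2,d,r}\leq Cr^{-d/2}$. Write $\tau_0=(\tau_0-\kappa_0)+\kappa_0$. By \eqref{e:Ptau} and \eqref{e:meyers}, the first term contributes $O(r^{-\alpha_*})$. The second term contributes $O(|\kappa_0(r,\xi)|)$. It contributes nothing if $2r|\xi|\leq1$, because then $K\pw_\xi=0$. Thus
\begin{equation}\label{e:meanflow}
|\kappa_0(2r,\xi)-\kappa_0(r,\xi)|\leq Cr^{-\alpha_*}+C\,|\kappa_0(r,\xi)|\,\mathbf 1_{\{2r|\xi|>1\}}\;.
\end{equation}
For $\xi=0$, we sum over $r,2r,4r,\dots$ and use $c_0=0$. This gives $|\kappa_0(r,0)|\leq Cr^{-\alpha_*}$.

Let now $|\xi|\leq M/R$, and choose $r_1=2^{-n}R$ in $[\sqrt R,2\sqrt R)$. By Lemma~\ref{lem:kappa}(i),
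\[
|\kappa_0(r_1,\xi)|\leq Cr_1^{-\alpha_*}+Cr_1|\xi|\leq CR^{-\min(\alpha_*,1)/2}\;.
\]
Iterate \eqref{e:meanflow} from $r_1$ to $R$. The indicator is non-zero in at most $2+\log_2M$ steps, so $\kappa_0(R,\xi)$ obeys the same bound with a larger constant. With \eqref{e:meyers}, this shows that $\alpha_0\geq\min(\alpha_*,1)/2$.

\medskip
\emph{Step 2: an inequality between the exponents.} Let $k<m$, $s\in(0,1)$, $R=L^{1-s}$ and $|z|\leq M/L$. For $L$ large we have $P_R\psi_L=\psi_L$. Proposition~\ref{prop:cut} then gives
\[
Y_k(L,z,\psi;0)-\int\psi_L(x)\,Y_k(R,z,\phi;x)\,\rmd x\prec R^{-\gamma_k}\;.
\]
By Propositions~\ref{prop:LD} and~\ref{prop:SD}, the integral is $\prec R^{-\nu_k}+(R/L)^{d/2}R^{-\alpha_k}$. Since $\nu_k\leq\mu_k\leq\gamma_k$, the definition of $\alpha_k$ implies that
\[
\alpha_k\geq\min\big\{(1-s)\nu_k,\ (1-s)\alpha_k+sd/2\big\}\;.
\]
If $\alpha_k<d/2$, the second entry exceeds $\alpha_k$, and so $\alpha_k\geq(1-s)\nu_k$. Letting $s\to0$, we obtain
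\begin{equation}\label{e:system}
\alpha_k\geq\min(\nu_k,d/2)\quad\text{for }k<m\;.
\end{equation}

\medskip
\emph{Step 3: conclusion.} Let $1\leq k<m$, and suppose that $\alpha_0,\dots,\alpha_{k-1}$ are positive. Then $\gamma_k>0$, so $\nu_k\geq\min(\mu_k,\beta/2)>0$, and $\alpha_k>0$ by \eqref{e:system}. By Step~1 and induction, $\alpha_k>0$ for all $k<m$.

Let $u=\min_{k\geq0}(\alpha_k+k\beta/2)$, and suppose that $u<\theta$. The minimum is then attained at some $k<m$. We claim that
\[
\mu_n+n\beta/2>u\quad\text{for every }n\geq0\;.
\]
For $n\geq m$, this holds because $n\beta/2\geq\theta$. For $n<m$ and $i+j\leq n$, we have
\[
\alpha_i+\alpha_j>\alpha_i\geq u-n\beta/2\;,
\]
and also $2\geq\theta>u$. This proves the claim.

It follows that $\nu_k+k\beta/2>u$. Moreover, $d/2\geq\theta>u$. By \eqref{e:system}, $\alpha_k+k\beta/2>u$, which contradicts the choice of $k$. Hence $u\geq\theta$. \qed

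\section{Proof of Lemmas~\ref{lem:kappa} and~\ref{lem:ranks}}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:kappa}}

(i) We have
\[
Y_k(0)=\big\langle\psi_R\pw_{-\Sigma z},\,D^kT_R[\pw_{\eta_1},\dots,\pw_{\eta_k}]\pw_\xi\big\rangle\;.
\]
A derivative in $z$ multiplies one of the plane waves by a coordinate function, which is bounded by $R\,\omega_R$. The claim follows from \eqref{e:Dk} and the bounds $\|\psi_R\|_{2,N,R}\leq C_NR^{-d/2}$ and $\|\pw_\xi\|_{2,-d,R}\leq CR^{d/2}$.

(ii) The multiplier $\Pi_R$ is even. So replacing $X$ by $X(-\,\cdot)$ and $z$ by $-z$ turns $\tau_k(x)$ into $\tau_k(-x)$. The fields $X$ and $X(-\,\cdot)$ have the same law.

(iii) Bounded Borel multipliers act on the Hilbert space of stationary square integrable vector fields, through the spectral theorem for the translation group. For $\Pi_R$, and for the multiplier $Q_R$ in the proof of Lemma~\ref{lem:bounds}, this action agrees with the pathwise one, as one sees by testing against a Schwartz function.

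As $R\to\infty$, $\Pi_R$ converges strongly to $\Pi_*=\Pi_\infty\mathbf 1_{\{\xi\neq0\}}$, and $Q_R$ converges strongly to $\Pi_*/\Lambda$. By ergodicity, $\Pi_*$ is the orthogonal projection on the curl-free fields of mean zero.

Let $b_t=A(X+t)-I$ and $v\in\R^d$. The series \eqref{e:neumann} converges in operator norm on this Hilbert space, uniformly in $R$. Hence $(1+\Pi_Rb_t)^{-1}v$ converges to the solution $U$ of $U+\Pi_*(b_tU)=v$. The field $U$ is curl-free with mean $v$, and
\[
\Pi_*(A(X+t)U)=\Pi_*U+\Pi_*(b_tU)=(U-v)+(v-U)=0\;.
\]
So $U$ is the field in \eqref{e:Abar}, and
\begin{equation}\label{e:Aformula}
\Ab(t)-I=\E\big[b_t(1+\Pi_*b_t)^{-1}I\big]=\lim_{R\to\infty}\E\big[b_t(1+\Pi_Rb_t)^{-1}I\big]\;.
\end{equation}
By \eqref{e:Dk} with $h_i=1$, each $t$-derivative of the last expectation is bounded uniformly in $R$ and $t$. By the Arzel\`a--Ascoli theorem, $\Ab$ is $C^\infty$ and the derivatives converge too. At $t=0$, the $k$-th derivative of that expectation is $\kappa_k(R,0)$. \qed

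\subsection{Proof of Lemma~\ref{lem:ranks}}

The polynomials $H_1,\dots,H_m$ are linearly independent. So there are $h_1,\dots,h_m\in C_c^\infty(\R)$ such that
\[
\E h_i^{(k)}(X(0))=\E[(h_iH_k)(X(0))]=\delta_{ik}\;,\qquad1\leq i,k\leq m\;.
\]
For small $y\in\R^m$, let $A_y=(1+\sum_iy_ih_i)I$. By isotropy, $\Ab_y(t)=a(y,t)I$ for a scalar $a(y,t)$.

The first equality in \eqref{e:Aformula} does not use the normalization $\Ab=I$. We expand it as a Neumann series. This shows that $a$ is smooth, that $a(0,t)=1$, and that $\partial_{y_i}a(0,t)=\E h_i(X(0)+t)$. The map $y\mapsto(\partial_t^ka(y,0))_{1\leq k\leq m}$ therefore vanishes at the origin, and its differential there is the identity. By the inverse function theorem, it takes the value $(0,\dots,0,c)$ for every small $c\neq0$. \qed

\section{Auxiliary lemmas}\label{sec:aux}

We begin with the bounds of Section~\ref{sec:intrep}. For $q>2$ they are a version of Meyers' estimate \cite{Mey}.

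\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
Let $Q_R=(1+(\Lambda-1)\Pi_R)^{-1}\Pi_R$. This is the multiplier $\varrho(R\xi)\Pi_\infty$, where
\[
\varrho=\frac{1-\chi}{1+(\Lambda-1)(1-\chi)}\in[0,1/\Lambda]\;.
\]
We have $1+\Pi_Rb=(1+(\Lambda-1)\Pi_R)(1+Q_R(A(X)-\Lambda))$. Hence
\begin{equation}\label{e:neumann}
S_R=\sum_{n\geq0}\big(Q_R(\Lambda-A(X))\big)^n\,\big(1-(\Lambda-1)Q_R\big)
\end{equation}
whenever the series converges. On $L^2$ it does, because $\|Q_R\|\leq1/\Lambda$ and $|\Lambda-A|\leq\Lambda-\lambda$. This argument also covers $R=\infty$, with $Q_\infty=\Pi_\infty/\Lambda$.

For $R<\infty$, the norm of $Q_R$ on $L^q$ does not depend on $R$, by scaling. By the Mikhlin and Riesz--Thorin theorems, there is $q_0>2$ such that
\[
(\Lambda-\lambda)\,\|Q_R\|_{L^q\to L^q}\leq1-\frac{\lambda}{2\Lambda}\quad\text{for }q\in[2,q_0]\;.
\]

The symbol of $Q_1$ is smooth and of order zero. So, away from the origin, the kernel of $Q_R$ is bounded by $C_{N'}|x|^{-d}\omega_R(x)^{-N'}$ for every $N'$ \cite[Chapter~VI]{Ste}. Let $w=\omega_{M\rho}^N$ with $M\geq1$. Since $\rho\geq R$,
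\[
\Big|\frac{w(x)}{w(y)}-1\Big|\leq\frac{C_N}M\,\frac{|x-y|}R\,\omega_R(x-y)^{|N|}\;.
\]
The operator $wQ_Rw^{-1}-Q_R$ is thus an integral operator whose kernel is dominated by a convolution kernel of $L^1$ norm at most $C_N/M$. For $M=M(N)$ large enough, the series \eqref{e:neumann} converges geometrically for the norm $\|w\,\cdot\|_{L^q}$, which is equivalent to $\|\cdot\|_{q,N,\rho}$. The same commutator bound applies to $\Pi_R$ and $P_R$.
\end{proof}

The next lemma is a Plancherel inequality for modulated stationary fields.

\begin{lemma}\label{lem:planch}
Let $w$ be a Schwartz vector field. For $\xi$ in the support of $\widehat w$, let $Z_\xi$ be jointly measurable and jointly stationary matrix fields with $\|Z_\xi(0)\|_2\leq c$. Then
\[
\E\int\Big|\int\rme^{\rmi\xi\cdot x}Z_\xi(x)\,\widehat w(\xi)\,\rmd\xi\Big|^2\rmd x\leq Cc^2\,\|w\|_{L^2}^2\;.
\]
\end{lemma}

\begin{proof}
Insert the weight $\rme^{-\delta|x|^2}$ and expand the square. The second moments of the pair $(Z_\xi(x),Z_{\xi'}(x))$ do not depend on $x$ and are at most $c^2$. The weighted integral is therefore at most
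\[
c^2\iint|\widehat w(\xi)|\,|\widehat w(\xi')|\,G_\delta(\xi-\xi')\,\rmd\xi\,\rmd\xi'\;,
\]
where $G_\delta\geq0$ is the Fourier transform of the weight. Since $\int G_\delta=(2\pi)^d$, Young's inequality bounds this by $Cc^2\|w\|_{L^2}^2$. Let $\delta\to0$.
\end{proof}

The last lemma concerns convolution powers of the spectral density. It plays the part of the convolution lemmas of \cite{CRTT}.

\begin{lemma}\label{lem:conv}
Let $m\beta<d$. The $m$-fold convolution of $|\cdot|^{\beta-d}$ is a positive multiple of $|\cdot|^{m\beta-d}$. In particular, the kernel in \eqref{e:Z} is square integrable for $\varphi\in L^1\cap L^2$. Moreover,
\[
\|f'\star f^{\star(m-1)}\|_{L^\infty}\leq CR^{d-m\beta}\;.
\]
\end{lemma}

\begin{proof}
The first assertion is the composition formula for Riesz kernels. The second follows because $\widehat\varphi\in L^\infty\cap L^2$, while $|\cdot|^{m\beta-d}$ is locally integrable and bounded at infinity.

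For the third, note that $f'(\eta)\leq C|\eta|^{\beta-d}\mathbf 1_{\{|\eta|\geq1/R\}}$. This settles the case $m=1$. For $m\geq2$, by scaling, it is enough to bound
\[
\int_{|\eta|\geq1}|\eta|^{\beta-d}\,|\zeta-\eta|^{(m-1)\beta-d}\,\rmd\eta
\]
uniformly in $\zeta$. The region $|\zeta-\eta|\leq1$ gives a bounded contribution. Elsewhere the integrand is at most $|\eta|^{m\beta-2d}+|\zeta-\eta|^{m\beta-2d}$, and $m\beta-2d<-d$.
\end{proof}

\end{document}
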